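# Minimum-Cost Coverage by Disks Centered on a Line in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of covering $n$ points in the plane by disks centered on a given line, so as to minimize $\sum_j f(r_j)$, where the $r_j$ are the radii. Alt et al. solved it in $O(n^2\log n)$ time for linear cost and in $O(n^4\log n)$ time for non-decreasing cost. The best previous bound for $f(r)=r^\alpha$ is $O(n^2)$.

We obtain (a) an exact algorithm with expected running time $O(n^{1+\varepsilon})$, for every $\varepsilon>0$, every non-decreasing semialgebraic cost function, and every $L_p$ metric with $p$ rational or infinite; (b) an $\Omega(n^2)$ lower bound when $f$ is accessible only through an oracle; and (c) faster algorithms when the number of disks is bounded or the line must also be chosen.

## 1 Introduction

**The problem.** We are given $n$ points in the plane, called *clients*, and a line, which we take to be the $x$-axis. We may place *servers* anywhere on the line. A server with range $r$ covers the disk of radius $r$ around it and costs $f(r)$. We seek a cheapest set of servers that covers all clients. The standard choice is $f(r)=r^\alpha$, which gives the sum of radii for $\alpha=1$, is proportional to the sum of areas for $\alpha=2$, and models transmission power for larger $\alpha$.

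**Cost functions and model.** We fix a non-decreasing *semialgebraic* function $f:[0,\infty)\to[0,\infty)$, meaning that its graph is a Boolean combination of polynomial inequalities. Examples are $r^\alpha$ for any rational $\alpha>0$, with or without a set-up cost for each server. We also fix an $L_p$ metric, with $p\ge1$ rational or $p=\infty$.

The coordinates are arbitrary real numbers, and general position is not assumed. We use the usual real RAM, which finds roots of polynomials of constant degree in constant time. It can therefore decide a first-order statement of constant size over the reals, and find a witness, in constant time [3].

**Our results.** We compute an optimal cover in $O(n^{1+\varepsilon})$ expected time for every fixed $\varepsilon>0$ (Theorem 10). The output is always exact. As far as we know, no subquadratic algorithm was known in the Euclidean metric, even for the sum of radii. The exponent is optimal up to $\varepsilon$. We do not remove the factor $n^\varepsilon$, and the hidden constants are very large.

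The assumption that $f$ is given by a formula cannot simply be dropped: if $f$ is an oracle, then $\Omega(n^2)$ evaluations are necessary (Theorem 11). Theorem 12 treats covers with at most $k$ disks and the choice of the best line.

The proof reduces the natural dynamic program to a question about red and blue curves in $\mathbb R^3$ whose projections form a grid: which red curves pass below which blue ones? Section 2 answers this in almost-linear time, apart from the output. We show that a few algebraic surfaces decide so many pairs that the remaining ones fit into smaller subproblems with little duplication. Section 3 applies this to disk covers.

**Related work.** Alt et al. [1] gave dynamic programs with running time $O(n^2\log n)$ for linear cost, and $O(n^4\log n)$ for non-decreasing cost ($O(n^3\log n)$ in $L_\infty$). Shin [12] used a recurrence on consecutive groups of clients to obtain $O(n^2\log n)$ for all $\alpha\ge1$. Pedersen and Wang [10] improved this to $O(n^2)$ in every fixed $L_p$ metric. The variant in which the candidate disks are part of the input is studied in [11].

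Chazelle et al. [4] compared polyhedral terrains in $O(n^{4/3+\varepsilon})$ time by decomposing their edges into grids. We use their hereditary segment tree. A recent preprint [16] computes Euclidean minimum spanning trees in $\mathbb R^3$ in near-linear expected time, another problem for which the exponent $4/3$ had long stood. We do not use its results.

Several other ingredients have earlier sources. Levels with respect to a polynomial were used by Aronov and Sharir [2] to eliminate depth cycles. Our choice of scales is in the spirit of Tao's entropy decrement argument [14] and of density increment arguments for ordered graphs [9]. The maximum-entropy inequality in Lemma 5 is due to Csiszár [6], and Lemma 8 uses random sampling in the manner of Clarkson and Shor [5].

## 2 Comparing Curves over a Grid

### 2.1 Grids and levels

Fix a semialgebraic family of space curves. Each member is specified by $O(1)$ real parameters and has the form $\{(x,y(x),z(x)):x\in\mathbb R\}$, with $y$ continuous. Its *shadow* is the graph of $y$. Constants may depend on this family and on $\varepsilon\in(0,1)$.

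A *grid* consists of a list of $n_1$ red curves and a list of $n_2$ blue curves with two properties.

- The shadows of each red curve $u$ and each blue curve $v$ meet in exactly one point, their *crossing*.
- When either curve is fixed, the abscissa of the crossing is strictly monotone along the other list.

Distinct pairs thus have distinct crossings, and sublists form a *subgrid*. The pair $(u,v)$ is *inverted* if $u$ passes strictly below $v$ over their crossing. A subgrid without inverted pairs is *clean*. Our goal is to report all inverted pairs.

An *interval* is a set of consecutive curves in one list. The *portion* of a curve over an interval of the other color is its closed piece between the crossings with the first and last members of the interval. Portions over disjoint intervals are disjoint.

Let $F(x,y,z)$ be a nonzero polynomial. If $F(x,y,\cdot)$ vanishes identically, the *level* of the point $(x,y,z)$ is $-1$. Otherwise the level is twice the number of distinct real roots of $F(x,y,\cdot)$ below $z$, plus one if $z$ is a root. Along a vertical line the level is non-decreasing, and points of equal level give $F$ the same sign.

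We say that $F$ *settles* $(u,v)$ if the points of $u$ and $v$ over their crossing have different levels, or have the same positive odd level. In the latter case the two points coincide. So the levels of a settled pair determine whether it is inverted.

A *sign break* of a curve is a point where the sign of $F$ is not locally constant as a function of $x$ along the curve. *Level breaks* are defined in the same way.

**Lemma 1.** *If $F$ has degree at most $D$, then each curve has $O(D)$ sign breaks and at most $L$ level breaks, where $L$ depends only on $D$ and the family.*

*Proof.* The curve consists of $O(1)$ points and analytic arcs, each on an irreducible algebraic curve of bounded degree. By Bézout's theorem, on each arc $F$ either vanishes identically or has $O(D)$ zeros.

The level is a semialgebraic function of $x$, the parameters of the curve, and the coefficients of $F$. It takes finitely many values, so its number of breaks is uniformly bounded [3]. ∎

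**Lemma 2.** *Let $I$ be a red interval and $J$ a blue interval. Suppose that $u,u'\in I$ and $v,v'\in J$ form a clean subgrid, and that their portions over the opposite interval contain no level breaks. If $F$ settles neither $(u,v)$ nor $(u',v')$, then all four portions have the same level.*

*Proof.* Write $\lambda$ for the level of a portion. We have $\lambda(u)=\lambda(v)$ and $\lambda(u')=\lambda(v')$. Since $(u,v')$ and $(u',v)$ are not inverted, $\lambda(u)\ge\lambda(v')$ and $\lambda(u')\ge\lambda(v)$. ∎

### 2.2 One polynomial settles many pairs

Let $I_1,\dots,I_w$ be consecutive disjoint red intervals, and $J_1,\dots,J_w$ consecutive disjoint blue intervals. Consider a random pair $(u,v)$ with $u\in I_s$ and $v\in J_t$, so that $s$ and $t$ are random as well. Its distribution is *$\xi$-mixing* if there are probability vectors $\theta,\theta'$ on $\{1,\dots,w\}$, with all entries at most $\xi$, such that

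- the law of $(u,t)$ is within total variation distance $\xi$ of $\mathrm{law}(u)\otimes\theta'$, and
- the law of $(v,s)$ is within total variation distance $\xi$ of $\mathrm{law}(v)\otimes\theta$.

We use the polynomial ham sandwich theorem [13, 7]. For any $M$ finitely supported measures on $\mathbb R^3$, there is a nonzero polynomial $F$ of degree $O(M^{1/3})$ such that each of $\{F>0\}$ and $\{F<0\}$ carries at most half of each measure.

**Lemma 3.** *There are constants $D$ and $\xi>0$, depending only on the family, with the following property. For every $\xi$-mixing distribution $\nu$ on the pairs of a clean subgrid, some polynomial of degree at most $D$ settles a set of pairs of probability at least $1/20$.*

*Proof.* Let $g$ be a large integer and let $\xi\le1/g$. Divide the indices $s$ into at most $g+1$ consecutive *runs*, each of $\theta$-mass at most $2/g$. Do the same for $t$ and $\theta'$. A pair of indices $(s,t)$ is a *cell*, and a pair of runs is a *block*.

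Map each pair $(u,v)$ to the point of $u$ over the crossing. Each block then gives a measure on $\mathbb R^3$. Let $F$ bisect all these measures, with degree at most $D=O(g^{2/3})$.

Call $(u,v)$ *bad* if one of the following holds, and *good* otherwise.

1. It is settled.
2. The portion of $u$ over the run containing $t$, or of $v$ over the run containing $s$, has a sign break.
3. The portion of $u$ over $J_t$, or of $v$ over $I_s$, has a level break.
4. Condition 3 fails and both portions have level $-1$.

By Lemma 1 and mixing, condition 2 has probability at most $O(D/g)+2\xi$, and condition 3 has probability at most $2(L+1)\xi$.

For condition 4, fix a nonzero coefficient of $F$, viewed as a polynomial in $z$. Its zero set is a plane curve of degree at most $D$ that contains both shadows near their crossing. The crossing is therefore a singular point of the reduced curve, and there are at most $D^2$ such points. They involve at most $D^2$ values of $s$, so condition 4 has probability at most $(D^2+1)\xi$.

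Choose first $g$ and then $\xi\le1/200$ so that conditions 2–4 together have probability at most $1/50$. Let $\beta$ be the probability of a bad pair. It suffices to prove $\beta\ge0.09$.

The two points of a good pair have the same even level. Thus $F$ has the same nonzero sign at both, which we call the sign of the pair. Let $(u,v)$ and $(u',v')$ be good pairs in one cell. By Lemma 2, $u$ and $v'$ have the same level, and hence the same sign, over their crossing. Since there are no sign breaks in these portions, the two pairs have the same sign. Denote it by $\chi(s,t)\in\{+,-\}$, choosing it arbitrarily for cells without good pairs.

Draw $(s,t)$ from $\theta\otimes\theta'$, and draw $(s',t')$ independently from the same law conditioned on the block of $(s,t)$. We estimate
$$\pi=\Pr[\chi(s,t)\ne\chi(s',t')]$$
in two ways.

For a good pair, $\chi(s,t)$ is the sign of $u$ over the run containing $t$. Under $\mathrm{law}(u)\otimes\theta'$, this description of $\chi$ fails with probability at most $\beta+\xi$. Apply it to both $t$ and $t'$, and then replace the law of the index of $u$ by $\theta$. This gives
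$$\Pr[\chi(s,t)\ne\chi(s,t')]\le2\beta+3\xi.$$
Symmetrically, $\Pr[\chi(s,t')\ne\chi(s',t')]\le2\beta+3\xi$. Hence $\pi\le4\beta+6\xi$.

In each block, select the value of $\chi$ that has the larger $(\theta\otimes\theta')$-mass, and let $A$ be the set of cells having the selected value. Then $1-\pi\le(\theta\otimes\theta')(A)$. Since $F$ bisects every block, $\nu(A)\le1/2+\beta$. The law of the cell under $\nu$ is within $2\xi$ of $\theta\otimes\theta'$, so $\pi\ge1/2-\beta-2\xi$.

Together these bounds give $5\beta\ge1/2-8\xi\ge0.46$. ∎

From now on $D$, $L$ and $\xi$ are fixed.

### 2.3 Finding mixing distributions

Divide each list into $K=w^h$ intervals, called *strips*. A *ticket* is a curve together with a strip of the other color. The pair $(u,v)$ has two tickets: $u$ with the strip of $v$, and $v$ with the strip of $u$.

Consider a subgrid with $M$ curves in total. A distribution on its pairs is *spread* if, for every ticket, the pairs having that ticket have probability at most $1/(K^\varepsilon M)$. All logarithms below are natural.

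**Lemma 4.** *There are constants $w$ and $Z$ such that the following holds for all sufficiently large $h$. For every spread distribution $\mu$, there are at most $Z^2K^2$ disjoint sets of pairs, of total probability at least $\varepsilon^2/64$, such that $\mu$ conditioned on any one of them is $\xi$-mixing.*

*Proof.* Put
$$\rho=\varepsilon^2/32,\qquad \tau=\rho\xi/8,\qquad \eta=\rho\xi/32,$$
and choose $w$ with $w^{\varepsilon/4}\ge2/\tau$. Draw $(u,v)$ from $\mu$. Let $S_1,\dots,S_h$ be the base-$w$ digits of the index of the strip of $u$, most significant first. Let $T_1,\dots,T_h$ be those of $v$.

A value $t$ of $T_b$ is *rare*, given $u$ and $T_{<b}$, if $\mu(T_b=t\mid u,T_{<b})\le\tau$. Let $E'_b$ be the event that $T_b$ is rare. Symmetrically, let $E_a$ be the event that $S_a$ is rare given $v$ and $S_{<a}$.

*Rare digits are frequent.* Fix $u$. A digit that is not rare has fewer than $1/\tau$ possible values. So the number of strings $T$ with fewer than $\varepsilon h/4$ rare digits is at most
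$$2^h\tau^{-h}w^{\varepsilon h/4}\le K^{\varepsilon/2}.$$
Since $\mu$ is spread, such strings have total probability at most $K^{-\varepsilon/2}$, summed over all $u$. The same holds for $S$. For large $h$, with probability at least $1/2$ both strings have at least $\varepsilon h/4$ rare digits. Thus the average of $\mu(E_a\cap E'_b)$ over all $(a,b)$ is at least $\rho$.

*Labels reveal little about a typical digit.* Take the conditional law of $T_b$ given $(u,T_{<b})$, set the entries that are not rare to zero, and round the others down to multiples of $\eta/w$. Call the resulting vector $\theta'_b$. Define $\theta_a$ symmetrically from $(v,S_{<a})$. These vectors take at most $Z=Z(w,\eta)$ values.

The label $\Lambda_a=(\theta_a,\mathbf 1_{E_a})$ does not depend on $b$. The chain rule for mutual information gives
$$\sum_{b=1}^h \mathrm I(\Lambda_a;T_b\mid u,T_{<b})\le\log(2Z).$$
Let $e'_{ab}$ be the $\ell_1$ distance between the law of $(u,T_{<b},\Lambda_a,T_b)$ and the law obtained by redrawing $T_b$ given only $(u,T_{<b})$. By Pinsker's inequality and concavity, the average of $e'_{ab}$ is at most $\sqrt{2\log(2Z)/h}$. This is at most $\eta$ for large $h$. The symmetric quantity $e_{ab}$ satisfies the same bound.

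*The sets.* Fix $(a,b)$. A *class* is a value of $(S_{<a},T_{<b},\theta_a,\theta'_b)$, so there are at most $Z^2K^2$ classes. Consider a class with vectors $\theta,\theta'$. Let $\nu$ be the restriction of $\mu$ to the pairs in this class that satisfy $E_a\cap E'_b$. Let $m(u)$ be the probability that the red curve is $u$, the class occurs, and $E_a$ holds. Put
$$\Delta'=\sum_{u,t}\bigl|\nu(u,T_b=t)-m(u)\theta'(t)\bigr|,$$
and define $\Delta$ symmetrically.

The triple $(u,T_{<b},\Lambda_a)$ determines the class. Both terms in the last sum vanish unless $t$ is rare. Hence, summing over all classes,
$$\sum\Delta'\le e'_{ab}+\eta,\qquad \sum\Delta\le e_{ab}+\eta.$$

Write $|\cdot|$ for total mass. Discard a class if $|\nu|=0$, if $\Delta+\Delta'>\xi|\nu|$, or if $\min(|\theta|,|\theta'|)<\rho/8$. Averaged over $(a,b)$, the second rule discards mass at most $4\eta/\xi$. Since $|\nu|\le|m|\,|\theta'|+\Delta'$ and $\sum|m|\le1$, and likewise for $\theta$, the third discards mass at most $\rho/4+4\eta$. For some $(a,b)$, the remaining classes therefore have total $\nu$-mass at least
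$$\rho-\rho/4-8\eta/\xi=\rho/2.$$

In a remaining class, the normalized vectors $\theta/|\theta|$ and $\theta'/|\theta'|$ have entries at most $8\tau/\rho=\xi$. Also $\sum_u\bigl|\nu(u)-m(u)|\theta'|\bigr|\le\Delta'$, so
$$\sum_{u,t}\Bigl|\nu(u,T_b=t)-\nu(u)\frac{\theta'(t)}{|\theta'|}\Bigr|\le2\Delta'\le2\xi|\nu|.$$
The symmetric bound holds as well. Thus $\nu/|\nu|$ is $\xi$-mixing for the intervals obtained by extending $S_{<a}$ and $T_{<b}$ by one digit. ∎

### 2.4 A few polynomials suffice

Put $K'=K^{\lceil3/\varepsilon\rceil}$, and subdivide the strips so that each list consists of $K'$ *fine strips*. Let $\mathcal F$ be a set of polynomials. A curve is *cut* at a fine strip of the other color if its portion over that strip contains a level break for some $F\in\mathcal F$.

A pair is *open* if neither curve is cut at the fine strip of the other, and no $F\in\mathcal F$ settles it. Enlarging $\mathcal F$ can only shrink the set of open pairs. A set of tickets *guards* a pair if it contains one of the pair's two tickets.

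**Lemma 5.** *Let $h$ be sufficiently large. For every clean subgrid with $M$ curves, there is a set $\mathcal F$ of at most $K^3$ polynomials of degree at most $D$ such that fewer than $K^\varepsilon M$ tickets guard all open pairs of the subgrid.*

*Proof.* Start with $\mathcal F=\emptyset$. While there is a spread distribution on the open pairs, choose one, $\mu$, of maximum entropy $H(\mu)$. Apply Lemma 4, and add to $\mathcal F$ the polynomial of Lemma 3 for each resulting set. This round adds at most $Z^2K^2$ polynomials. They settle pairs of $\mu$-probability at least $\delta=\varepsilon^2/1280$.

*Each round lowers the maximum entropy by at least $\delta$.* Let $\mu'$ be a spread distribution on the pairs that remain open. The spread distributions available before the round form a convex set that contains $\mu'$. So the derivative of the entropy at $\mu$ in the direction of $\mu'$ is not positive, which says that $-\sum\mu'\log\mu\le H(\mu)$. By Jensen's inequality,
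$$H(\mu)-H(\mu')\ge\sum\mu'\log\frac{\mu'}{\mu}\ge-\log(1-\delta)\ge\delta.$$

*The maximum entropy stays in a short range.* Clearly $H(\mu)\le2\log M$. For a lower bound, let $Q$ be the pair of fine strips containing $(u,v)$. By Lemma 2, the open pairs with a given $Q$ form a complete bipartite graph. We may therefore make $u$ and $v$ conditionally independent given $Q$. This preserves the laws of $(u,Q)$ and $(v,Q)$, and hence keeps the distribution spread.

Each curve has probability at most $K/M$. The modified distribution thus has entropy
$$H(u,Q)+H(v,Q)-H(Q)\ge2\log M-2\log K-2\log K',$$
and $H(\mu)$ is at least this large. It follows that there are $O(\log K)$ rounds. For large $h$ we get $|\mathcal F|\le K^3$.

When the process stops, form the bipartite graph on the tickets in which every open pair joins its two tickets. A matching with at least $K^\varepsilon M$ edges would carry a spread distribution, namely the uniform one. So there is no such matching. By Kőnig's theorem, the graph has a vertex cover of size less than $K^\varepsilon M$. ∎

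### 2.5 The algorithm

Fix a sufficiently large constant $h$, and write $N=n_1+n_2$. If either list is shorter than a suitable constant, we test all pairs in $O(N)$ time. Otherwise we choose the fine strips of each color to have nearly equal sizes. A strip then contains at most a $2/K$ fraction of its list, and a fine strip at most a $2/K'$ fraction.

Given $\mathcal F$, the *signature* of a curve records its color and its fine strip. For every fine strip of the other color, it also records either that the curve is cut there or the levels of its portion. The signatures of two curves determine whether their pair is open.

There are at most $A=O(1)$ possible signatures. Having a given signature is a semialgebraic condition of constant complexity on the index and parameters of a curve and the coefficients of $\mathcal F$. As $\mathcal F$ varies, these conditions define a set system of constant VC-dimension [8]. By the theorem of Vapnik and Chervonenkis [15], there is a constant $n_0$ such that a random set of $n_0$ curves has the following property with probability at least $1/2$: for all $\mathcal F$ of the size and degree in Lemma 5, the frequency of each signature in the sample is within $1/(KA)$ of its frequency in the grid.

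**Sample and Settle Algorithm.**

1. Draw $n_0$ random curves. If they contain an inverted pair, test all pairs of the grid and return.
2. Find a set $\mathcal F$ as in Lemma 5 for the sample, and a smallest set of tickets guarding the open pairs of the sample.
3. Give every curve of the grid tickets for the same strips as a sampled curve with the same signature. If there is no such sampled curve, give it all $K$ tickets. If more than $(K^\varepsilon+1)N$ tickets are issued, restart.
4. Report the inverted pairs among those in which neither curve is cut at the other's fine strip and which some $F\in\mathcal F$ settles.
5. For each strip, recurse on that strip together with the curves holding a ticket for it. For each fine strip, recurse on that strip together with the curves cut at it.

**Theorem 6.** *For every fixed $\varepsilon>0$, the $q$ inverted pairs of a grid with $N$ curves can be reported, possibly with repetitions, in $O((N+q)N^\varepsilon)$ expected time.*

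*Proof.* Step 2 is a semialgebraic search of constant size. It involves only the sample and the first and last curves of the fine strips, so it takes constant time.

Consider two sampled curves with the same signature. Their tickets for a given strip have the same neighbors in the graph of Lemma 5, so a smallest vertex cover contains both or neither. Step 3 is therefore well defined, and its tickets guard every open pair of the grid. Every pair is open, involves a cut, or is considered in Step 4. This proves correctness.

If the sample approximates all frequencies as above, Step 3 issues at most
$$\Bigl(K^\varepsilon+A\cdot K\cdot\frac1{KA}\Bigr)N=(K^\varepsilon+1)N$$
tickets. So the expected number of trials is at most two.

A sample contains an inverted pair with probability $O(q/N^2)$. Hence the exhaustive test in Step 1 has expected cost $O(q)$. Step 4 takes $O(N+q)$ time, because its outcome for a pair depends only on the two signatures. The expected work outside the recursive calls is thus $O(N+q)$.

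The subproblems for strips have total size at most $(K^\varepsilon+2)N$, and each reduces the product $n_1n_2$ by a factor of at least $K/2$. The subproblems for fine strips have total size at most $(LK^3+1)N$, and each reduces this product by a factor of at least $K'/2$. Each pair occurs in at most two subproblems of each kind. Since $(K')^{2\varepsilon}\ge K^6$, for large $K$ we have
$$\bigl((K^\varepsilon+2)N+2q\bigr)\Bigl(\frac2K\Bigr)^{2\varepsilon}+\bigl((LK^3+1)N+2q\bigr)\Bigl(\frac2{K'}\Bigr)^{2\varepsilon}\le\frac{N+q}{2}.$$
By induction, the expected time is $O((N+q)(n_1n_2)^{2\varepsilon})$. Rescaling $\varepsilon$ gives the theorem. ∎

## 3 Server Locations Restricted to a Line

### 3.1 Exact solutions on a fixed line

Reflect the clients so that they lie on or above the $x$-axis, and keep only the highest client at each abscissa. Write them as $(x_i,y_i)$, with $x_1<\dots<x_n$.

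Let $r(i,j)$ be the smallest radius of a disk centered on the axis that covers clients $i,\dots,j$. Let $W[j]$ be the optimal cost of covering clients $1,\dots,j$, with $W[0]=0$. Note that $W$ is non-decreasing. The following recurrence is from [12]. We include a proof that covers degenerate inputs and general $f$.

**Lemma 7.** $W[j]=\min_{1\le i\le j}\bigl(W[i-1]+f(r(i,j))\bigr)$.

*Proof.* Consider two non-nested disks $C,C'$ with centers $c<c'$ and radii $r,r'$. Every point of $C\setminus C'$ lies to the left of every point of $C'\setminus C$. For squares this is immediate. For finite $p$ it holds because
$$(r^p-|x-c|^p)-(r'^p-|x-c'|^p)$$
is non-increasing in $x$, positive on $C\setminus C'$, and negative on $C'\setminus C$.

Now take a cover of clients $1,\dots,j$ without redundant disks, and let $C'$ be its disk with the rightmost center. Let $i$ be the first client covered only by $C'$. By the observation above, $C'$ covers $i,\dots,j$. The other disks cover $1,\dots,i-1$. This proves one inequality, and the other is clear. ∎

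We evaluate the recurrence by solving instances of the following *grid minimization* problem. We are given the shadows of a grid, from a fixed semialgebraic family, and a weight $\omega_u$ for each red shadow. For each blue shadow $v$, we must find a red shadow $u$ minimizing $\omega_u+f(y_{uv})$, where $y_{uv}$ is the ordinate of their crossing. Here we put $f(y)=f(0)$ for $y<0$.

**Lemma 8.** *Grid minimization with $N$ shadows takes $O(N^{1+\varepsilon})$ expected time.*

*Proof.* Lift each red shadow $u$ to the curve with $z=\omega_u+f(y)$. Process the red curves in random order, in batches of doubling size, starting with a single curve.

Suppose $t$ red curves have been processed. Lift each blue shadow to the constant height given by its best value so far. A curve in the next batch improves this value exactly when the two form an inverted pair. This has probability at most $1/(t+1)$, and the batch has at most $t$ curves. So there are at most $N$ inverted pairs in expectation. We find them by Theorem 6 and update the values. There are $O(\log N)$ batches, and this factor is absorbed by rescaling $\varepsilon$. ∎

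**Divide and conquer.** To process a range $[a,b]$ of indices with $a<b$, split it at its median $m$. Process $[a,m]$, perform a *merge*, and then process $[m+1,b]$. The merge is given the final values $W[i-1]$ for $a\le i\le m$. For every $m<j\le b$, it must offer a cover of clients $1,\dots,j$ whose cost is at most
$$\min_{a\le i\le m}\bigl(W[i-1]+f(r(i,j))\bigr).$$
A range $[j,j]$ offers $W[j-1]+f(y_j)$ and takes the best offer made to $j$ as $W[j]$. This is correct by Lemma 7. We store each cover as its last disk and a pointer to a prefix.

**Lemma 9.** *A merge on $N$ clients reduces, in $N\log^{O(1)}N$ time, to grid minimization instances of total size $O(N\log^3N)$.*

*Proof.* First let $1<p<\infty$. Let $d_k(c)$ be the distance from $(c,0)$ to client $k$. For $k<l$, the function $d_k^p-d_l^p$ is strictly increasing and unbounded in both directions. So the graphs of $d_k$ and $d_l$ cross exactly once, with $d_k$ lower before the crossing and higher after it.

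*Arcs.* Call $k\in[a,m]$ *exposed* at $c$ if $d_k(c)>d_{k'}(c)$ for all $k<k'\le m$. Each $k$ is exposed on an interval $(c_k,\infty)$, where $c_m=-\infty$. We find the $c_k$ by inserting $d_m,d_{m-1},\dots$ into an upper envelope stored in a stack.

For exposed $k$, let $i(k,c)$ be one more than the largest exposed index below $k$, or $a$ if there is none. The disk with center $c$ and radius $d_k(c)$ covers clients $i(k,c),\dots,m$. Indeed, the largest index in this range at which the distance is maximal is exposed, and must therefore be $k$.

As $c$ increases, each newly exposed index changes $i(\cdot,c)$ for at most one other index. So the exposed parts of the graphs split into $O(N)$ *red arcs* on which $i=i(k,c)$ is constant. Give such an arc the weight $W[i-1]$. The red arcs are pairwise disjoint, since exposed indices have distinct distances.

Symmetrically, the clients in $[m+1,b]$ give $O(N)$ pairwise disjoint *blue arcs*. Each is labeled with an index $j$ such that its disks cover $m+1,\dots,j$.

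*Offers.* We make three kinds of offers.

- (A) For each blue arc, minimize the weight plus $f(r)$ over its intersections $(c,r)$ with red arcs. Offer this cover to the label of the blue arc.
- (B) For each $i\le m$, take the smallest disk for $i,\dots,m$. Offer it, on top of $W[i-1]$, to the last $j\le b$ for which it covers $i,\dots,j$.
- (C) For each $j>m$, take the smallest disk for $m+1,\dots,j$. Find the first $i\ge a$ for which it covers $i,\dots,j$. If $i\le m$, offer it to $j$ on top of $W[i-1]$.

Finally, we take suffix minima over $j$. The smallest disks in (B) and (C) are found by binary search in the stack envelopes. Their extents are found in $O(\log^2N)$ time each, using a balanced tree that stores the upper envelope of every canonical range.

To see that these offers suffice, fix $i\le m<j$, and let $(c,r)$ be the smallest disk for $i,\dots,j$. Suppose all clients of this group on its boundary lie on one side of the split. By strict convexity of the functions $d_k^p$, it is then the unique smallest disk for that side, and (B) or (C) makes an offer that is at least as good.

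Otherwise, let $k\in[i,m]$ be the largest index with $d_k(c)=r$. Then $k$ is exposed and no index in $[i,k)$ is exposed. So $(c,r)$ lies on a red arc of weight at most $W[i-1]$. Symmetrically, it lies on a blue arc with label at least $j$, and (A) makes a sufficient offer.

*Grids.* To compute (A), we follow [4]. Build a segment tree on the abscissa intervals of the arcs, allowing single points as leaves. An arc is *long* at a node if it is stored there, and *present* if it is stored there or at a descendant. Each arc is present at $O(\log N)$ nodes. Every red–blue intersection lies in the slab of a node at which one arc is long and the other is present.

The long red arcs of a node are vertically ordered. Those met within the slab by a present blue arc form a consecutive range. Find this range by binary search, and split it into $O(\log N)$ canonical ranges. Group each canonical range with the blue arcs that use it, and repeat with the colors exchanged. The groups have total size $O(N\log^2N)$, and within a group every red arc meets every blue arc.

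Each group is a grid, with the full graphs $d_k$ as shadows. Say its red arcs are the long ones. Every blue arc meets them in order from top to bottom. If two red arcs met two blue arcs in opposite orders, then the blue arcs would intersect by the intermediate value theorem. So one ordering of the blue arcs works for all red arcs. The orders are strict because arcs of the same color are disjoint.

*The metrics $L_1$ and $L_\infty$.* With $k$ ranging over $[i,j]$, the radius $r(i,j)$ equals
$$\tfrac12\Bigl(\max_k(x_k+y_k)-\min_k(x_k-y_k)\Bigr)\quad\text{or}\quad\max\Bigl(\tfrac12(x_j-x_i),\ \max_k y_k\Bigr),$$
respectively. Split each extremum at $m$. Then $r(i,j)$ is the largest of at most four terms of the form $\sigma_i+\sigma'_j$.

The pairs for which a given term is largest are described by at most three inequalities, each comparing a number that depends on $i$ with a number that depends on $j$. A range tree covers these pairs by products of total size $O(N\log^3N)$.

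In each product, use the red lines $y=x+2\sigma_i$, with weights $W[i-1]$, and the blue lines $y=-x+2\sigma'_j$. They cross at ordinate $\sigma_i+\sigma'_j$. After merging identical lines, keeping the least weight for red ones, they form a grid. ∎

The merges have total size $O(n\log n)$. Combining Lemmas 8 and 9 and rescaling $\varepsilon$, we obtain our main result.

**Theorem 10.** *Fix $\varepsilon>0$, a non-decreasing semialgebraic function $f:[0,\infty)\to[0,\infty)$, and an $L_p$ metric with $p\ge1$ rational or infinite. For any $n$ clients in the plane, a minimum-cost cover by disks centered on the $x$-axis can be computed exactly in $O(n^{1+\varepsilon})$ expected time. In particular, this holds for $f(r)=r^\alpha$ with any rational $\alpha>0$.*

### 3.2 A hardness result: cost functions given by an oracle

The dynamic programs of [1] only need to evaluate $f$. No subquadratic algorithm can work in that generality.

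**Theorem 11.** *Every deterministic or Las Vegas algorithm that finds an optimal cover, and accesses the non-decreasing cost function only by evaluating it, needs $\Omega(n^2)$ evaluations in the worst case. This holds even when all clients lie on the axis.*

*Proof.* Let $n=2s$. Place $s$ pairs of clients along the axis, with the two clients of the $i$th pair at distance $2^{-i}$, and a gap of length $1$ between consecutive pairs. Let $\ell$ be the distance between the extreme clients, and let $f_0(r)=1+2r$.

A cover by $t$ disks leaves at most $t-1$ intervals between the extreme clients uncovered, each of length at most $1$. Its cost is therefore at least $t+\ell-(t-1)=\ell+1$. Equality holds for every partition into runs of consecutive pairs. The runs have distinct lengths, so $\binom{s+1}{2}$ different radii occur in optimal covers.

Suppose that an execution on $f_0$ makes fewer than $\binom{s+1}{2}-n$ evaluations. Its output has at most $n$ disks. Hence one of these radii is neither evaluated nor used in the output. Lower $f_0$ slightly near that radius, keeping it non-decreasing and unchanged at all radii that were evaluated or used. The same execution now returns a cover that is not optimal. ∎

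### 3.3 Bounding the number of servers and finding the best line

Let $W_t[j]$ be the optimal cost of covering the first $j$ clients by at most $t$ disks. The proof of Lemma 7 shows that
$$W_t[j]=\min_{i\le j}\bigl(W_{t-1}[i-1]+f(r(i,j))\bigr).$$
Each $W_t$ is non-decreasing in $j$. So the same divide and conquer, with infinite weights omitted, computes $W_t$ from $W_{t-1}$ in $O(n^{1+\varepsilon})$ expected time.

For the Euclidean metric and $f(r)=r^\alpha$ with $\alpha\ge1$, Alt et al. [1] reduce a $(1+\delta)$-approximation for the best horizontal line to $O(n/\delta)$ instances with a fixed line. For $\alpha=1$ and lines of any orientation, they reduce it to $O(n^2/\delta^2)$ such instances, after $O(n^3\log n)$ preprocessing time. Substituting Theorem 10 gives the last two bounds below.

**Theorem 12.** *Under the assumptions of Theorem 10, an optimal cover by at most $k$ disks can be computed in $O(kn^{1+\varepsilon})$ expected time. For the Euclidean metric, $0<\delta<1$, and $f(r)=r^\alpha$ with rational $\alpha\ge1$, a $(1+\delta)$-approximation over all horizontal lines can be computed in $O(n^{2+\varepsilon}/\delta)$ expected time. For $\alpha=1$, a $(1+\delta)$-approximation over all lines can be computed in $O(n^{3+\varepsilon}/\delta^2)$ expected time.*
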